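\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\cX}{\mathcal X}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sH}{\mathsf H}
\newcommand{\sW}{\mathsf W}
\newcommand{\pp}{{\perp\perp}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\NO}{NO}
\DeclareMathOperator{\NU}{NU}
\DeclareMathOperator{\VO}{VO}
\DeclareMathOperator{\VD}{VD}
\DeclareMathOperator{\VSz}{VSz}

\begin{document}

\title{The Weisfeiler--Leman dimension of rank 3 graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that all but finitely many rank~$3$ graphs have Weisfeiler--Leman dimension at most~$4$, and that the value~$4$ is attained infinitely often. In particular, the Weisfeiler--Leman algorithm of one fixed dimension identifies every rank~$3$ graph in the class of all graphs.
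\end{abstract}

\maketitle

\section{Introduction}

A strongly regular graph is often far from being determined by its parameters, and one would like to know which finer invariants do determine it. The natural first case is that of the \emph{rank~$3$ graphs}, whose automorphism groups have exactly three orbits on ordered pairs of vertices. These graphs are all known as a consequence of the classification of finite simple groups, see~\cite[Chapter~11]{BvM}. However, the list does not say how to tell a rank~$3$ graph from an arbitrary graph, which may have the same parameters and no symmetry at all.

A standard hierarchy of invariants is provided by the $m$-dimensional Weisfeiler--Leman algorithm ($m$-dim WL), which computes a canonical coloring of the $m$-tuples of vertices. The \emph{Weisfeiler--Leman dimension} of a graph is the least~$m$ for which this algorithm distinguishes it from every nonisomorphic graph. On the class of all graphs the dimension is unbounded~\cite{CFI}.

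Upper bounds have been obtained for several families of rank~$3$ graphs. The Johnson, Hamming, and Grassmann graphs were treated in~\cite{EP2000}. With finitely many possible exceptions, the Paley graphs have dimension at most~$3$, see~\cite{Po2020}. The starting point of the present paper is the work of Ponomarenko~\cite{Po2025} on the generalized Paley graphs of order~$q$ and degree $(q-1)/k$. He proved that their dimension is at most~$5$ once $q$ exceeds a bound exponential in~$k^2$, and applied this to the Van Lint--Schrijver graphs. Our main result covers all the families.

\begin{theorem}\label{main}
With finitely many possible exceptions, the Weisfeiler--Leman dimension of a rank~$3$ graph is at most~$4$.
\end{theorem}

We do not attempt to list the exceptions. Well-known properties of generalized quadrangles show that the constant is best possible.

\begin{theorem}\label{sharp}
Let $q=2^{2e+1}\ge 8$. The collinearity graph of the elliptic quadric $\sQ^-(5,q)$ is a rank~$3$ graph of Weisfeiler--Leman dimension exactly~$4$.
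\end{theorem}

The proof of Theorem~\ref{main} starts from the classification of rank~$3$ graphs, and so depends on that of the finite simple groups. Let $X$ be a rank~$3$ graph, and let $Y$ be a graph that the $4$-dim WL does not distinguish from~$X$. Then $Y$ inherits each property of~$X$ that can be checked by looking at five vertices at a time. Depending on the family, we use this in one of three ways:
\begin{enumerate}
\item[(a)] we find three vertices of~$X$ that determine all the others;
\item[(b)] we recover a geometry from~$X$ and verify its axioms in~$Y$;
\item[(c)] we describe some automorphisms of~$X$ in terms of two vertices each, and deduce that $Y$ is itself a rank~$3$ graph.
\end{enumerate}

In~(a) we use the idea of~\cite{Po2025} to combine Weil's bound with the theory of circulant schemes from~\cite{EP2003}. It does not apply directly to the Peisert graphs, where the neighborhood of zero is not a multiplicative subgroup. For them we extract a subgroup from an exceptionally large eigenvalue of a matrix built from triple intersection numbers. In~(b) we rely on characterization theorems of incidence geometry; for a related use of such theorems in the local recognition of graphs, see~\cite{IJ}. The difficulty is that the usual axioms, such as the associative law or the regularity of lines in a quadrangle, involve more than five vertices and have to be replaced. For the quadrangle $\sQ(4,q)$, for instance, we use circulant schemes to define harmonic conjugation on a line, and then apply~(c).

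We finish the introduction with a consequence. Klin's conjecture states that for some~$t$ the $t$-vertex condition characterizes the rank~$3$ graphs. As was remarked in~\cite{FKPV}, it would imply that the Weisfeiler--Leman algorithm of a fixed dimension separates the rank~$3$ graphs from all other graphs. The latter statement now holds unconditionally.

\begin{corollary}\label{cor}
There is an integer $m$ such that the $m$-dim WL identifies every rank~$3$ graph. Moreover, isomorphism between a rank~$3$ graph of order~$n$ and an arbitrary graph can be tested in time $O(n^5\log n)$.
\end{corollary}

\section{Graphs and definable relations}

For coherent configurations and Cayley schemes we follow~\cite{CP}, and for strongly regular graphs and polar spaces we follow~\cite{BvM}.

\subsection{Notation}
Graphs are finite, simple, and undirected, and $\sim$ denotes adjacency. The set consisting of a vertex~$a$ and its neighbors is denoted by~$a^\perp$. For a set~$\Delta$ of vertices, $\Delta^\perp$ is the intersection of the sets $a^\perp$, $a\in\Delta$. Nonadjacent vertices are always assumed to be distinct. A set is \emph{convex} if it contains all common neighbors of any two of its nonadjacent vertices. The \emph{convex closure} of a set is the least convex set containing it. We write $\F=\F_q$, and for odd~$q$ we denote by~$\eta$ the quadratic character of~$\F$.

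\subsection{Basic definitions}
Let $C^m$ be the first-order logic of graphs with counting quantifiers and $m$ variables. By~\cite{CFI}, the $m$-dim WL does not distinguish two graphs if and only if they satisfy the same sentences of~$C^{m+1}$.

\emph{Throughout the paper, $X$ and $Y$ are graphs satisfying the same sentences of~$C^5$.} Thus our goal is to prove that $Y\cong X$. If $X$ is strongly regular, then so is~$Y$, with the same parameters.

A relation of arity at most~$4$ on the vertices of~$X$ is \emph{definable} if it is given by a formula of~$C^5$, which may depend on~$X$. Fixing the first arguments $a,b,\ldots$ of a definable relation, we get a set or a relation \emph{definable over} $(a,b,\ldots)$. Boolean operations preserve definability. Since variables can be reused, we also have the following rule.
\begin{enumerate}
\item[(D)] Consider a Boolean combination of definable relations among five vertices. The condition that exactly $j$ values of the fifth vertex satisfy it is a definable relation on the other four.
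\end{enumerate}
For example, the relation $x\in\{a,b,c\}^\pp$ is definable. Since $X$ is finite, the rule can be iterated until a construction stabilizes. Hence definability over $(a,b)$ is preserved by each of the following operations, which need three variables besides $a$ and~$b$:
\begin{itemize}
\item closing a set $\Delta$ under the rule ``if $x,y\in\Delta$ and $R(x,y,z)$, then $z\in\Delta$'', where $R$ is definable (the convex closure is an example);
\item taking the transitive closure of a binary relation;
\item taking a basis relation of the coherent closure of binary relations.
\end{itemize}

The formula for a definable relation defines also a relation on~$Y$, its \emph{counterpart}. A statement about definable relations that involves at most five vertices at a time, counting quantifiers being allowed, is a sentence of~$C^5$. If it holds in~$X$, then it holds for the counterparts in~$Y$. We say that the statement \emph{transfers}.

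\subsection{Bases and automorphisms}
The first lemma is a variant of the usual bound in terms of the base number, cf.~\cite[Corollary~3.2]{CGGP}.

\begin{lemma}\label{base}
Suppose that every vertex of a set $\Delta$ is definable over a fixed triple $(a,b,c)$, and that the vertices outside $\Delta$ have pairwise distinct sets of neighbors in~$\Delta$. Then $Y\cong X$.
\end{lemma}
\begin{proof}
By~(D), the neighborhood of each vertex of $\Delta$ is definable over $(a,b,c)$. So every vertex $v$ of~$X$ is defined by a formula $\varphi_v(a,b,c,x)$. The following statement transfers: for some $a,b,c$, the formulas $\varphi_v$ partition the vertex set into singletons, and $\varphi_u(a,b,c,x)\wedge\varphi_v(a,b,c,y)$ implies $x\sim y$ or $x\not\sim y$ according as $u\sim v$ or not. It yields an isomorphism.
\end{proof}

A family of automorphisms $g_{ab}$ of $X$, indexed by some pairs of vertices, is \emph{definable} if the relation $y=g_{ab}(x)$ on $(a,b,x,y)$ is definable.

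\begin{lemma}\label{extend}
Suppose that $g_{ab}(a)=a$ for all indices $(a,b)$, and that the relation ``$x\in a^\perp$ and $y=g_{ab}(x)$'' is definable. If for every $a$ the vertices outside $a^\perp$ have pairwise distinct sets of neighbors in~$a^\perp$, then the family is definable.
\end{lemma}
\begin{proof}
The relation ``$z\in a^\perp$ and $g_{ab}(z)\sim y$'' on $(a,b,z,y)$ is definable. For $x,y\notin a^\perp$, we have $y=g_{ab}(x)$ if and only if $z\sim x\Leftrightarrow g_{ab}(z)\sim y$ for all $z\in a^\perp$.
\end{proof}

\begin{lemma}\label{rank3}
Let $g_{ab}$ be a definable family of automorphisms of a primitive strongly regular graph~$X$. Then its counterpart consists of automorphisms of~$Y$. Suppose that for every vertex $o$ the members of the family that fix~$o$ generate a group transitive on the neighbors and on the non-neighbors of~$o$. Then $Y$ is a rank~$3$ graph.
\end{lemma}
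\begin{proof}
The statement that $g_{ab}$ is a bijection transfers. So does the statement that for all $x$ and $z$,
\[
\exists y\,(y=g_{ab}(x)\wedge y\sim z)\quad\Leftrightarrow\quad\exists y\,(x\sim y\wedge z=g_{ab}(y)),
\]
which says that this bijection is an automorphism.

Next, the relation ``some $g_{ab}$ fixes $o$ and takes $x$ to $y$'' on $(o,x,y)$ is definable, as is its transitive closure in $x$ and~$y$. Hence every vertex stabilizer in $\aut(Y)$ is transitive on the neighbors and on the non-neighbors. By primitivity, any two vertices have a common neighbor or a common non-neighbor, so $\aut(Y)$ is transitive.
\end{proof}

\subsection{Rank 3 graphs}
The following list summarizes the infinite families in the classification of rank~$3$ groups, see~\cite{KL,LS,Li}, \cite[Theorem~3]{Mu}, and the account in~\cite[Chapter~11]{BvM}. The graphs are described in the sections where they are treated.

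\begin{theorem}\label{list}
Up to taking the complement, a rank~$3$ graph of sufficiently large order is one of the following:
\begin{enumerate}
\item a disjoint union of equal cliques, a lattice graph, or a triangular graph;
\item a Paley, Van Lint--Schrijver, or Peisert graph;
\item a Grassmann graph $J_q(n,2)$, $n\ge5$, a bilinear forms graph $H_q(2,m)$, $m\ge3$, or the collinearity graph of the geometry $D_{5,5}(q)$ or $E_{6,1}(q)$;
\item the collinearity graph of a classical polar space of rank at least~$3$, of one of the quadrangles $\sW(3,q)$, $\sQ(4,q)$, $\sQ^-(5,q)$, $\sH(3,q^2)$, $\sH(4,q^2)$, or of the dual of $\sH(4,q^2)$;
\item $\NU_n(2)$, $\NO^\pm_{2m}(2)$, $\NO^\pm_n(3)$, or $\NO^\pm_{2m+1}(q)$ with $q\in\{4,8\}$;
\item an affine polar graph $\VO^\pm_{2m}(q)$, $m\ge2$, an alternating forms graph $A(5,q)$, an affine half-spin graph $\VD_{5,5}(q)$, or a Suzuki--Tits graph $\VSz(q)$.
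\end{enumerate}
\end{theorem}

\section{One-dimensional affine graphs}

We start with a standard consequence of Weil's bound.

\begin{lemma}\label{weil}
Let $\alpha_1,\alpha_2,\alpha_3\in\F$ be distinct, and let $C_i$ be a coset of the subgroup of index $k_i$ in $\F^\times$. The number of $x\in\F$ such that $x-\alpha_i\in C_i$ for $i=1,2,3$ differs from $q/(k_1k_2k_3)$ by at most $5\sqrt q$.
\end{lemma}
\begin{proof}
Expand the indicator functions of the $C_i$ in multiplicative characters. The required number becomes the average of $k_1k_2k_3$ sums $\sum_x\prod_i\chi_i(x-\alpha_i)$ over $x\ne\alpha_1,\alpha_2,\alpha_3$, each multiplied by a root of unity. The trivial characters give $q-3$. Every other sum has absolute value at most $2\sqrt q+2$ by~\cite[Theorem~5.41]{LN}.
\end{proof}

The \emph{basic sets} of a Cayley scheme over a group $G$ are the neighborhoods of~$1$ in its basis relations. The next theorem collects results of Evdokimov and Ponomarenko \cite[Sections~5 and~6]{EP2003}; see also~\cite[Section~3]{Po2025}.

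\begin{theorem}\label{circ}
A Cayley scheme $\cX$ over a cyclic group $G$ satisfies one of the following:
\begin{enumerate}
\item there are subgroups $1<L\le U<G$ such that $G\setminus U$ is a union of basic sets, each of which is a union of $L$-cosets;
\item $G=G_1\times U$ with $|G_1|\ge4$, and each basic set equals $Z$ or $(G_1\setminus\{1\})Z$ for some $Z\subseteq U$;
\item $\cX$ is normal. In this case the basic sets are the orbits of a subgroup of $\aut(G)$, and the extension of $\cX$ with respect to the point~$1$ has a regular point, i.e., a point with at most one neighbor in each basis relation.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{normal}
Let $G$ and $K$ be subgroups of index at most $k$ in $\F^\times$, where $q>400k^{10}$. Let $C$ be a nonempty proper subset of $\F^\times$ that is a union of $K$-cosets. Then the coherent closure of the relation $\{(x,y)\in G\times G:\ 1-y/x\in C\}$ is a normal Cayley scheme over~$G$.
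\end{lemma}
\begin{proof}
The closure is a Cayley scheme, and $S=\{x\in G:1-x\in C\}$ is a union of its basic sets. Assume that statement (1) or~(2) of Theorem~\ref{circ} holds, and choose $\ell\ne1$ in $L$ or in $G_1$, respectively. Then
\[
D:=\{x\in G:\ x\in S,\ \ell x\notin S\}\subseteq U\cup\ell^{-1}U\ne G.
\]
Apply Lemma~\ref{weil} with $(\alpha_1,\alpha_2,\alpha_3)=(0,1,\ell^{-1})$, requiring that $x\in G$, that $1-x$ lie in a fixed $K$-coset inside~$C$, and that $1-\ell x$ lie in a fixed $K$-coset outside~$C$. We get $|D|\ge q/k^3-5\sqrt q\ge q/(2k^3)$. So $U$ has index at most $4k^3$ in~$\F^\times$. Since $q/(4k^5)>5\sqrt q$, the same lemma shows that $D$ meets every $U$-coset in~$G$, a contradiction.
\end{proof}

\begin{lemma}\label{subgroup}
Under the hypothesis of Lemma~\ref{normal}, let $X$ be the Cayley graph of $\F^+$ with connection set $C=-C$. If $G\le K$ and $G$ is definable over $(0,1)$, then $Y\cong X$.
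\end{lemma}
\begin{proof}
The relation in Lemma~\ref{normal} is the adjacency of~$X$ restricted to~$G$. Hence its coherent closure is normal, and the basis relations of the extension of this closure with respect to~$1$ are definable over $(0,1)$. If $\beta$ is a regular point of the extension, then every vertex of $G\cup\{0\}$ is definable over $(0,1,\beta)$. For distinct nonzero $u$ and~$v$, Lemma~\ref{weil} gives a vertex of $G$ adjacent to~$u$ and not to~$v$. Thus Lemma~\ref{base} applies.
\end{proof}

Let $q$ be an even power of a prime $p\equiv3\pmod4$, let $g$ generate $\F^\times$, and put $M=\spn{g^4}$. The \emph{Peisert graph} has connection set $C=M\cup gM$. Note that $-1\in M$.

\begin{lemma}\label{peisert}
In a Peisert graph of sufficiently large order, some subgroup of $M$ whose index is bounded by an absolute constant is definable over $(0,1)$.
\end{lemma}
\begin{proof}
Let $\chi$ be the character with $\chi(g)=i$; all characters are extended by~$0$ at~$0$. Put $a_{\pm1}=(1\mp i)/2$. The function $\varepsilon=a_1\chi+a_{-1}\chi^{-1}$ equals $1$ on $C$ and $-1$ on $\F^\times\setminus C$. Put
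\[
T(x,y)=\sum_{v\in\F}\varepsilon(v)\varepsilon(v-x)\varepsilon(v-y),
\]
and let $N$ be the symmetric integer matrix with entries $T(x,y)^2$, $x,y\in\F^\times$. By~(D), the level sets of $T$ are definable over~$0$. Weil's bound gives $|T(x,y)|\le6\sqrt q$.

Multiplication by $g^2$ changes the sign of~$\varepsilon$, and the additive bijection $\tau:x\mapsto gx^p$ preserves~$\varepsilon$. So both maps preserve~$N$. It follows that the function $N\eta$ is invariant under multiplication by squares and changes sign under~$\tau$. Thus $N\eta=\lambda\eta$ for an integer~$\lambda$. We claim that
\begin{equation}\label{lambda}
\lambda=(1/4+o(1))\,q^2.
\end{equation}

Consider the following operators on the complex functions on $\F$: the matrix $A=(\varepsilon(x-y))$, and the multiplications $D$ and $H$ by $\varepsilon$ and~$\eta$. Then $T=ADA$ and
\[
(q-1)\lambda=\sum_{x,y}\eta(x)\eta(y)T(x,y)^2=\tr\,(HADA)^2.
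\]
Denote by $\gamma(\rho)$ the Gauss sum of a character~$\rho$. Since $\chi^{-1}=\chi^p$ and $\chi(-1)=1$, we have $\gamma(\chi)=\gamma(\chi^{-1})=\pm\sqrt q$. In particular, $\|A\|=\sqrt q$.

Fix $\rho$ with $\rho^4\ne1$, and put $e_j=\rho\chi^j$ and $u_j=\gamma(e_j)/\sqrt q$ for $j\in\mathbb Z/4\mathbb Z$. Expressing Jacobi sums through Gauss sums, we obtain
\[
Ae_j=\gamma(\chi)\sum_{\alpha=\pm1}a_\alpha\frac{u_j}{u_{j+\alpha}}\,e_{j+\alpha},\qquad
De_j=\sum_{\alpha=\pm1}a_\alpha e_{j+\alpha},\qquad He_j=e_{j+2}.
\]
So the trace of $(HADA)^2$ on the span of the $e_j$ is $q^2$ times a sum over the sequences $(j_0,\ldots,j_7)$ in which $j_4=j_3+2$, $j_0=j_7+2$, and the other six steps are~$\pm1$. The summand is the product of the six coefficients $a_\alpha$ and the monomial
\[
\frac{u_{j_0}u_{j_2}u_{j_4}u_{j_6}}{u_{j_1}u_{j_3}u_{j_5}u_{j_7}}.
\]
By parity, this monomial is formally trivial only if $\{j_0,j_2\}=\{j_5,j_7\}$ and $\{j_4,j_6\}=\{j_1,j_3\}$. Since $j_7\ne j_0$ and $j_4\ne j_3$, it is trivial exactly for the eight sequences
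\[
(j,\ j+\alpha,\ j+2\alpha,\ j+3\alpha,\ j+\alpha,\ j,\ j-\alpha,\ j-2\alpha),
\]
each of which contributes $(a_1a_{-1})^3=1/8$.

By Katz's theorem~\cite[Theorem~9.5]{Katz}, as $\rho$ varies and $q\to\infty$, the tuples $(u_0,u_1,u_2,u_3)$ become equidistributed in the product of four unit circles. Hence every nontrivial monomial has average $o(1)$ over~$\rho$. There are $(q-5)/4$ subspaces of the above form. Their orthogonal complement is invariant, has dimension~$5$, and contributes $O(q^2)$ to the trace. This proves~\eqref{lambda}.

Let $E$ be the $\lambda$-eigenspace of~$N$. For large $q$, we have $\lambda\ge q^2/5$, whereas $\tr N^2\le36^2q^4$. So $\dim E\le180^2$. Put
\[
G=\{x\in C:\ f(x)=f(1)\text{ for all }f\in E\}.
\]
The orthogonal projector onto $E$ is a polynomial in~$N$, so its level sets are definable over~$0$. The set $G$ consists of the $x\in C$ whose row in this projector equals the row of~$1$. Hence $G$ is definable over $(0,1)$.

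Since $\eta\in E$, we have $G\subseteq M$, and since $E$ is $M$-invariant, $G$ is a subgroup. Finally, $E$ is defined over $\mathbb Q$. So a generator of $M$ acts on it as a rational matrix of finite order and bounded size. The order of such a matrix is bounded, and $G$ contains the kernel of the action.
\end{proof}

\begin{corollary}\label{onedim}
If $X$ is a graph of sufficiently large order in Theorem~\ref{list}(2), then $Y\cong X$.
\end{corollary}
\begin{proof}
For the Peisert graphs, use Lemmas~\ref{peisert} and~\ref{subgroup} with $K=M$. In the other cases the connection set $C$ is a subgroup of index $k$, where $k=2$ or $q=p^{(k-1)t}$. So $k\le1+\log_2q$, and Lemma~\ref{subgroup} applies with $G=K=C$.
\end{proof}

\section{Collinearity graphs}

\subsection{Grassmann and bilinear forms graphs}
The vertices of $J_q(n,2)$ are the lines of $\PG(n-1,q)$. The vertices of $H_q(2,m)$ are the lines of $\PG(m+1,q)$ disjoint from a fixed subspace of codimension~$2$. In both cases two lines are adjacent if they meet.

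The \emph{Veblen axiom} says that if two distinct lines meet at a point~$x$, then any two lines that meet both of them and avoid $x$ meet each other. A \emph{dual net} is a partial linear space with $s+1$ points on each line and a constant number of lines on each point, in which a point off a line is collinear with exactly $s$ of its points. By the Thas--De Clerck theorem~\cite{TD}, a dual net with $s\ge2$ and more than $s$ lines on a point that satisfies the Veblen axiom consists of the points and lines of some $\PG(m+1,s)$ disjoint from a subspace of codimension~$2$.

\begin{lemma}\label{grass}
If $X=J_q(n,2)$, $n\ge5$, or $X=H_q(2,m)$, $m\ge3$, then $Y\cong X$.
\end{lemma}
\begin{proof}
For $a\sim b$, the set $\{a,b\}^\perp$ is the union of two maximal cliques: the set $K(a,b)$ of vertices through the point $a\cap b$, and the smaller set of vertices in the plane $\spn{a,b}$. A vertex $c\in\{a,b\}^\perp$ lies in $K(a,b)$ if and only if $|\{a,b,c\}^\perp|\ge|K(a,b)|$. So $K(a,b)$ is definable.

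The following statements transfer. The sets $K(a,b)$ are cliques of a given size, and each is determined by any two of its vertices. A vertex outside such a clique has $q+1$ (respectively,~$q$) neighbors in it. The set $\{a,b\}^\perp\setminus K(a,b)$ is a clique.

Take the cliques $K(a,b)$ of $Y$ as points and the vertices as lines. We get a linear space (respectively, a dual net) with $q+1$ points on a line, which satisfies the Veblen axiom. Now apply the Veblen--Young theorem (respectively, the Thas--De Clerck theorem). The dimension is determined by the clique size.
\end{proof}

\subsection{Polar and parapolar spaces}
In the rest of the section, the line through adjacent vertices $a$ and $b$ of~$X$ is $\{a,b\}^\pp$. We define the lines of $Y$ by the same formula. They all have the same size, and so form a partial linear space. For nonadjacent $a$ and~$b$, the set $\{a,b\}^\pp$ is called a \emph{hyperbolic line}.

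\begin{lemma}\label{polar}
The collinearity graph of a finite classical polar space of rank $r\ge3$ has Weisfeiler--Leman dimension at most~$3$.
\end{lemma}
\begin{proof}
Four variables suffice to say that the lines have $s+1$ points, that each set $x^\perp$ contains one or all points of each line, and that $\{a,b\}^\perp$ is larger than the line through adjacent $a$ and~$b$. By the theorems of Buekenhout--Shult and Tits~\cite{BS,Tits}, a strongly regular graph with these properties and the given parameters is the collinearity graph of a classical polar space.

Let $t+1$ be the number of maximal singular subspaces on a next-to-maximal one. The restricted eigenvalues are $s^{r-1}-1$ and $-ts^{r-2}-1$, so $r$ and $t$ are determined. The triple $(s,r,t)$ determines the space, except for the symplectic and parabolic spaces over a field of odd order. Their hyperbolic lines have $s+1$ and~$2$ points, respectively, which can again be said with four variables.
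\end{proof}

We need the following case of the Cohen--Cooperstein theorem~\cite{CC}, see also \cite[Theorem~15.4.5]{Shult}. Consider a finite partial linear space of diameter~$2$ with at least three points on each line, which is not a polar space. Suppose that:
\begin{itemize}
\item a point collinear with two points of a line is collinear with all of them;
\item the least convex subspace containing two noncollinear points is always a nondegenerate polar space of rank~$r$, called a \emph{symplecton}, and every line lies in a symplecton;
\item the points of a symplecton collinear with a point outside it form the empty set, a point, or a maximal singular subspace of the symplecton.
\end{itemize}
If $r=5$, then the space is $E_{6,1}$ over a field. If $r=4$, then it is covered by a half-spin geometry $D_{n,n}$, $n\ge5$, over a field. (A covering is bijective on neighborhoods.)

\begin{lemma}\label{para}
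If $X$ is the collinearity graph of $D_{5,5}(q)$ or $E_{6,1}(q)$, then $Y\cong X$.
\end{lemma}
\begin{proof}
The above hypotheses hold in $X$ with $r=4$ and $r=5$, respectively. The symplecton on nonadjacent $a$ and~$b$ is their convex closure $\Sigma(a,b)$, which is definable.

Three variables besides $a$ and $b$ suffice to say that $\Sigma(a,b)$ is a convex subspace, satisfies the one-or-all axiom, and induces a strongly regular graph with given parameters. So in $Y$ it is a nondegenerate polar space, and its rank is~$r$ by the eigenvalue formula in Lemma~\ref{polar}. The first hypothesis transfers, as does the fact that each line lies in a symplecton. For $x\notin\Sigma(a,b)$, the set $x^\perp\cap\Sigma(a,b)$ is therefore a singular subspace, and its possible sizes transfer. Thus the theorem applies to~$Y$.

The line size determines the field. If $r=4$, then the valency gives $n=5$, and the order of $Y$ shows that the covering is an isomorphism.
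\end{proof}

\subsection{Generalized quadrangles}
If $X$ is the collinearity graph of a generalized quadrangle of order $(s,t)$, then so is~$Y$, because the axioms transfer. Three pairwise noncollinear points form a \emph{triad}. If $t=s^2>1$, then every triad has exactly $s+1$ common neighbors~\cite[1.2.4]{PT}.

The following conditions characterize the named quadrangles among those of the same order, see~\cite[5.2.1, 5.3.3, 5.5.1]{PT} and, in dual form,~\cite{TV}.
\begin{enumerate}
\item[(Q1)] $\sW(3,q)$, order $(q,q)$: all hyperbolic lines have $q+1$ points.
\item[(Q2)] $\sQ^-(5,q)$, order $(q,q^2)$: $|\{a,b,c\}^\pp|=q+1$ for every triad $\{a,b,c\}$.
\item[(Q3)] $\sH(4,q^2)$, order $(q^2,q^3)$: all hyperbolic lines have at least $q+1$ points.
\item[(Q4)] $\sH(3,q^2)$, order $(q^2,q)$: all hyperbolic lines have $q+1$ points, and for each point $u$ the hyperbolic lines contained in $u^\perp$ satisfy the Veblen axiom.
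\end{enumerate}

\begin{lemma}\label{gq}
If $X$ is the collinearity graph of one of these four quadrangles, or of the dual of $\sH(4,q^2)$, then $Y\cong X$.
\end{lemma}
\begin{proof}
Conditions (Q1)--(Q3) transfer. The relation ``the hyperbolic lines $ab$ and $cd$ meet'' is definable. The Veblen axiom in (Q4) says that, for distinct $a,b,c,d\in u^\perp$, this relation implies that the hyperbolic lines $ac$ and $bd$ meet whenever they exist. So (Q4) transfers too.

Now let the vertices of $X$ be the lines of $\sH(4,q^2)$. Two disjoint lines $a$ and $b$ span a hyperplane of $\PG(4,q^2)$. The vertices contained in it form a convex set $\Sigma(a,b)$, which is a subquadrangle of order $(q,q^2)$. This set is the convex closure of $\{a,b\}$. Indeed, a vertex of it outside $a^\perp\cup b^\perp$ has $q+1$ pairwise nonadjacent neighbors in $\{a,b\}^\perp$. Any other vertex of it, different from $a$ and $b$, has two nonadjacent neighbors in $\Sigma(a,b)\setminus(a^\perp\cup b^\perp)$.

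Thus $\Sigma(a,b)$ is definable, and the following statements transfer: it is convex, it equals $\Sigma(c,d)$ for all nonadjacent $c,d$ in it, it meets each line in $0$ or $q+1$ vertices, and every vertex has a neighbor in it.

Let $\Gamma$ be the dual of the quadrangle of~$Y$; in the rest of the proof, $\perp$ refers to~$\Gamma$. The lines of~$\Gamma$ belonging to a set $\Sigma(a,b)$, together with all their points, form a subquadrangle of order $(q^2,q)$, which we call a \emph{solid}. Any two disjoint lines lie in a unique solid, and every line has a point in every solid. We claim that if distinct solids $\Sigma$ and $\Sigma'$ share two lines through a point~$u$, then their point sets satisfy
\begin{equation}\label{cone}
\Sigma\cap\Sigma'=\Sigma\cap u^\perp.
\end{equation}
Indeed, a common point outside $u^\perp$ would be joined to one of the two lines by a common line disjoint from the other, which is impossible. Conversely, let $z\in\Sigma\cap u^\perp$, $z\ne u$. A line of $\Sigma$ through $z$ that avoids~$u$ has a point in $\Sigma'$. This point lies in $u^\perp$, and so equals~$z$.

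Fix noncollinear points $x$ and $y$. For distinct $u,v\in\{x,y\}^\perp$, let $\Sigma_{uv}$ be the unique solid containing $x,y,u,v$. Fix $u$ and $v$, and let $z$ be any of the $q+1$ points of $\Sigma_{uv}$ collinear with both. For each $w\in\{x,y\}^\perp\setminus\Sigma_{uv}$, three applications of~\eqref{cone} give
\[
z\in\Sigma_{uw}\cap\Sigma_{vw}\subseteq w^\perp.
\]
Such a point $w$ exists because $q^3+1>q+1$. By~\eqref{cone}, the points of $\{x,y\}^\perp\cap\Sigma_{uv}$ other than $u$ lie outside $\Sigma_{uw}$. So the same argument for the pair $(u,w)$ shows that they too are collinear with~$z$. Hence $z\in\{x,y\}^\pp$, and $\Gamma\cong\sH(4,q^2)$ by~(Q3).
\end{proof}

For even $q$, we have $\sQ(4,q)\cong\sW(3,q)$. The odd case needs a different argument.

\begin{lemma}\label{q4}
If $X$ is the collinearity graph of $\sQ(4,q)$ with $q$ odd and sufficiently large, then $Y$ is a rank~$3$ graph.
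\end{lemma}
\begin{proof}
Let $Q$ be the quadratic form and $B$ its polar form. We use the same letter for a point and a vector spanning it. A triad $\{a,c,d\}$ spans a nondegenerate $3$-space, whose orthogonal complement is hyperbolic or anisotropic according to the square class of the Gram determinant. Hence, for a constant $\kappa=\pm1$,
\begin{equation}\label{triad}
|\{a,c,d\}^\perp|=1+\kappa\,\eta\bigl(B(a,c)B(c,d)B(d,a)\bigr).
\end{equation}

Let $a$, $b$, $x=b+\xi a$, and $y=b+\zeta a$ be four distinct points of a line. Choose nonadjacent $c$ and $d$ off the line with $c\sim x$ and $d\sim y$. Then $B(b,c)=-\xi B(a,c)$ and $B(b,d)=-\zeta B(a,d)$. So~\eqref{triad} gives
\[
|\{a,c,d\}^\perp|=|\{b,c,d\}^\perp|\quad\Leftrightarrow\quad\eta(\xi\zeta)=1.
\]
The left-hand side is a definable relation on $(a,b,c,d)$. Using (D) to replace $d$ by $y$ and then $c$ by~$x$, we see that the right-hand side is a definable relation $R(a,b,x,y)$.

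Now $R(a,x,b,y)$ says that $\eta(1-\zeta/\xi)=1$. Apply Lemma~\ref{normal} with $G=\F^\times$ and with $C=K$ the group of squares. By Theorem~\ref{circ}(3), $\{-1\}$ is a basic set of the resulting scheme. So the relation $\zeta=-\xi$ is definable over $(a,b)$. One formula serves for all $(a,b)$, because the orthogonal group is transitive on ordered edges.

For nonadjacent $a$ and $c$, let $g_{ac}$ be the isometry equal to $-1$ on $\spn{a,c}$ and to~$1$ on its orthogonal complement. For $b\in\{a,c\}^\perp$, it takes $b+\xi a$ to $b-\xi a$. So its restriction to $a^\perp$ is definable. A vertex outside $a^\perp$ has $q+1$ neighbors in $a^\perp$, and two such vertices share at most two of them. By Lemma~\ref{extend}, the family $g_{ac}$ is definable.

It remains to check the transitivity in Lemma~\ref{rank3}. Fix points $o$ and $c_0$ with $B(o,c_0)=1$. The non-neighbors of $o$ are the points $c_w=c_0+w-Q(w)o$, where $w$ is orthogonal to $o$ and~$c_0$. The map $g_{oc_u}$ acts on them by $w\mapsto2u-w$. On each line through $o$, with $o$ removed, it acts as the reflection in the neighbor of~$c_u$. So these maps generate a group transitive on the non-neighbors and on each such punctured line. Finally, the maps $g_{ac}$ with $a,c\in o^\perp$ fix~$o$. On the $q+1$ lines through $o$, they generate a nontrivial normal subgroup of $\mathrm{PGL}(2,q)$, which is transitive.
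\end{proof}

\section{Graphs on nonsingular points and hyperplanes}

In this section the field is fixed and the dimension is sufficiently large. We use the following standard consequence of the evaluation of quadratic Gauss sums.
\begin{enumerate}
\item[(E)] As the dimension grows, the values of a nondegenerate quadratic form become uniformly distributed on every affine subspace of codimension at most~$4$. The same holds for the values $h(x,x)$ of a nondegenerate Hermitian form.
\end{enumerate}

The vertices of $\NO^\pm_{2m}(2)$ and $\NO_n^\pm(3)$ are the points $\spn x$ with $Q(x)=1$, where $Q$ is a nondegenerate quadratic form over $\F_2$ or $\F_3$. The vertices of $\NU_n(2)$ are the points with $h(x,x)=1$, where $h$ is a nondegenerate Hermitian form over~$\F_4$. Distinct vertices are adjacent if they are orthogonal.

\begin{lemma}\label{fischer}
If $X$ is one of these graphs and has sufficiently large order, then $Y$ is a rank~$3$ graph.
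\end{lemma}
\begin{proof}
By (E), a vertex $z$ lies in the span of vertices $a,b,c$ (not necessarily distinct) if and only if $z^\perp$ contains all their common neighbors. So this relation is definable.

In the orthogonal cases, the reflection in a vertex $a$ fixes $a^\perp$ pointwise and takes any other vertex $x$ to the third vertex in $\spn{a,x}$. So the reflections form a definable family. Over $\F_2$, the reflections in the vertices of $o^\perp$ generate the stabilizer $2\times\mathrm{Sp}(2m-2,2)$ of~$o$ in the orthogonal group. Over $\F_3$, they generate a group containing $\Omega(W)$, where $W$ is the orthogonal complement of~$o$.

In the unitary case, nonadjacent vertices $a$ and $b$ span a $2$-space containing four vertices and having a radical $\spn v$. Let $g_{ab}$ be the transvection $x\mapsto x+h(x,v)v$. It moves a vertex $x$ if and only if $x$ is adjacent to exactly one vertex $c$ of $\spn{a,b}$. In that case $g_{ab}(x)$ is the unique vertex of $\spn{a,b,x}$ adjacent to both $c$ and~$x$. So the family is definable. It consists of all unitary transvections, and those fixing $o$ generate a group containing $\mathrm{SU}(W)$.

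Over $\F_3$ and $\F_4$, the neighbors of $o$ are the points of norm~$1$ in $W$, and the non-neighbors are the points $\spn{o+w}$ with $0\ne w\in W$ of norm~$0$. In all three cases the groups found are transitive on the neighbors and on the non-neighbors, so Lemma~\ref{rank3} applies.
\end{proof}

Now let $q\in\{4,8\}$, and let $B$ be a nondegenerate alternating form on $V=\F^{2m}$. The vertices of $\NO^\pm_{2m+1}(q)$ are the nonsingular hyperplanes of one type in an orthogonal space of dimension $2m+1$. Equivalently, they are the quadratic forms of one type on $V$ with polar form~$B$. Fix such a form~$Q$. Then the vertices are the forms $Q_x=Q+B(x,\cdot)^2$ with $\Tr Q(x)=0$, where $\Tr$ is the absolute trace, and we identify $Q_x$ with the vector~$x$. Up to complement, $y\in x^\perp$ if and only if
\[
f(x,y):=Q_x(x+y)=Q(x)+Q(y)+B(x,y)+B(x,y)^2
\]
is zero.

\begin{lemma}\label{no}
If $X=\NO^\pm_{2m+1}(q)$ with $q\in\{4,8\}$ and $m$ sufficiently large, then $Y\cong X$.
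\end{lemma}
\begin{proof}
We first show that the relation $B(a+b,a+c)=0$ is definable. Replacing $Q$ by $Q_a$, we may assume that $a=0$. So we have to define $B(x,y)=0$ over~$0$, where $x,y\ne0$.

Let $q=4$. Then $f$ takes values in $\F_2$, and so is determined by the graph. By~(E), a vertex $w$ equals $x+y$ if and only if $f(0,z)+f(x,z)+f(y,z)+f(w,z)$ does not depend on the vertex~$z$. It remains to note that $B(x,y)=0$ if and only if $x+y$ is a vertex and $f(0,x+y)=f(0,x)+f(0,y)$.

Let $q=8$. For distinct neighbors $x$ and $y$ of~$0$, the set $\{0,x,y\}^\perp$ consists of the singular vectors $z$ with $B(x,z),B(y,z)\in\F_2$. By~(E), its size is asymptotic to $8q^{2m-3}$ if $y\in\F x$, and to $4q^{2m-3}$ otherwise. So for singular $x$, the set $\F x$ is definable over $(0,x)$. For any vertex $y$, we have $|\F x\cap y^\perp|=2$ if and only if $B(x,y)\ne0$. This settles the case in which one of $x,y$ is singular. If both are nonsingular, count the singular vectors orthogonal to both. Their number is $q^{2m-3}\pm(q-1)q^{m-2}$ if $B(x,y)\ne0$, and is $q^{2m-3}$ or $q^{2m-2}$ otherwise.

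For $a\ne b$ and $c\ne d$, write $ab\parallel cd$ if $\spn{a+b}=\spn{c+d}$. By~(E), this holds if and only if the vertex sets $\{z:B(a+b,a+z)=0\}$ and $\{z:B(c+d,c+z)=0\}$ are equal or disjoint. Thus $\parallel$ is definable.

Put $o=0$. Every $1$-space of $V$ contains a nonzero vertex. So the classes of the equivalence relation $ox\parallel oy$, with the adjacency $B(x,y)=0$, form the collinearity graph $Z$ of the polar space $\sW(2m-1,q)$. The class of $x$ has $q-1$ or $q/2-1$ elements according as $x\sim o$ or not, so classes can be counted by counting vertices. Consequently, a sentence of $C^4$ about $Z$ translates into a formula of $C^5$ with the free variable~$o$. By Lemma~\ref{polar}, the graph $Z'$ constructed in the same way from a vertex $o'$ of~$Y$ is isomorphic to~$Z$. We identify $Z'$ with~$Z$.

For a vertex $a$, let $S_a$ be the set of classes of those $x$ for which $ox\parallel ab$ for some $b\sim a$. Membership in $S_a$ is a definable relation on $(o,a,x)$. In $X$, the set $S_a$ is the quadric of the form~$Q_a$. It meets each line of $Z$ in one or all points, i.e., it is a geometric hyperplane. For $a\ne b$, the set $S_a\cap S_b$ is the section of $S_a$ by the hyperplane orthogonal to $a+b$, which is tangent exactly when $a\sim b$. So $|S_a\cap S_b|$ takes three different values according as $a$ and $b$ are equal, adjacent, or nonadjacent. These statements involve the vertices $o,a,x,y,z$ and $o,a,b,x$, respectively, and hence transfer.

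Every geometric hyperplane of $\sW(2m-1,q)\cong\sQ(2m,q)$, $m\ge3$, is a hyperplane section of the quadric $\sQ(2m,q)$, see~\cite{CS}. In terms of~$V$, it is either a hyperplane or the quadric of a form with polar form~$B$. Hyperplanes and the two types of quadrics have three different sizes. Hence for each vertex $a$ of $Y$, the set $S_a$ is the quadric of a vertex of~$X$. The resulting map preserves equality, adjacency, and nonadjacency. Since the two graphs have the same order, it is an isomorphism.
\end{proof}

\section{Affine graphs of higher dimension}

In this section, $X$ is a graph of sufficiently large order in Theorem~\ref{list}(6). Its vertex set is a vector space $V$ over~$\F$, and $y\in x^\perp$ if and only if $y-x$ lies in a cone $S$, i.e., in a union of $1$-spaces. The corresponding projective set is, respectively, a quadric, the Grassmannian of lines of $\PG(4,q)$, the half-spin variety, or the Suzuki--Tits ovoid. If $q\le3$, then $X=\VO^\pm_{2m}(q)$ with $m$ large.

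\subsection{The binary case}
\begin{lemma}\label{binary}
If $X=\VO^\pm_{2m}(2)$, then $Y\cong X$.
\end{lemma}
\begin{proof}
In both graphs, define $f(a,b)\in\F_2$ to be $0$ if and only if $b\in a^\perp$. Let $P(a,b,c,d)$ mean that $f(a,\cdot)+f(b,\cdot)+f(c,\cdot)+f(d,\cdot)$ is constant. This relation is definable, and in $X$ it says that $a+b+c+d=0$. So in $Y$, too, any three arguments of $P$ determine a unique fourth one, and $P(a,b,c,d)$ implies $f(a,b)=f(c,d)$.

Fix a vertex $o$ of $Y$, and put $B'(a,b)=f(a,b)+f(o,a)+f(o,b)$. By the above, the map $a\mapsto B'(a,\cdot)$ is injective and its image is closed under addition. This makes the vertex set of $Y$ a vector space with zero~$o$. The function $B'$ is symmetric, and hence bilinear and nondegenerate. Since $P(a,b,o,a+b)$ holds, we have $f(a,b)=f(o,a+b)$. Thus $f(o,\cdot)$ is a quadratic form with polar form~$B'$, and $Y$ is its affine polar graph. The valency determines the type.
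\end{proof}

\subsection{Lines}
From now on, $q\ge3$. Following~\cite{SV}, a spanning cone $S\subseteq V$ is a \emph{Mazzocca--Melone set of split type~$d$} if there is a family $\Xi$ of at least two subspaces of dimension $d+2$, each meeting $S$ in a nonsingular split quadric, such that:
\begin{enumerate}
\item[(M1)] any two vectors of $S$ lie in a member of $\Xi$;
\item[(M2)] the intersection of two distinct members of $\Xi$ lies in $S$;
\item[(M3)] for $0\ne s\in S$, the tangent hyperplanes at $s$ of the quadrics $S\cap\Sigma$, where $s\in\Sigma\in\Xi$, span a subspace $T_s$ of dimension at most $2d+1$.
\end{enumerate}
By the main result of~\cite{SV}, for $(d,\dim V)=(4,10)$ and $(6,16)$ such sets are, up to projective equivalence, precisely the cones defining $A(5,q)$ and $\VD_{5,5}(q)$.

For the affine polar and Suzuki--Tits graphs, we put $\Xi=\{V\}$. Since $X$ has diameter~$2$, in all cases a vector $v\notin S$ lies in a unique member $\Sigma_v$ of $\Xi$, and $\Sigma_v$ contains all common neighbors of $0$ and~$v$. In particular, $\Sigma_v$ is convex. Also, a $2$-space containing three $1$-spaces of~$S$ lies in~$S$.

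\begin{lemma}\label{triple}
In the graph $\VO^\pm_{2m}(q)$, $m\ge2$, $q\ge3$, let $Q(v)\ne0$ and $c\notin\F v$. If $m\ge3$, then $\{0,v,c\}^\perp$ contains two nonadjacent vertices. If $m=2$ and $c$ is adjacent to neither $0$ nor~$v$, then this set is nonempty.
\end{lemma}
\begin{proof}
Let $B$ be the polar form, $U=\spn{v,c}$, and $W$ the orthogonal complement of~$U$. The set in question consists of the zeros of $Q$ on the coset of $W$ given by $B(s,v)=Q(v)$ and $B(s,c)=Q(c)$.

Let $m\ge3$. Then $W$ is the orthogonal sum of a nondegenerate $2$-space $P$ and a space $P'$ of dimension at least~$2$. If $Q$ vanished on $P'$, then $P'$ would lie in the radical $W\cap U$ and so would contain~$v$, which is absurd. Thus $W$ contains a $3$-space on which $Q$ is nonsingular, and hence a hyperbolic $2$-space. On a coset of the latter, the equation $Q=0$ takes the form $\xi\zeta=\mathrm{const}$. It has two nonadjacent solutions.

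Let $m=2$. If $U$ is nondegenerate, then so is $W$, and $Q$ takes all values on each coset of~$W$. Otherwise $U\cap W$ contains a singular vector $r\ne0$, and after scaling $r$ we have $c=\lambda v+r$. The assumption on $c$ gives $\lambda\ne0,1$. For $s$ in the coset, we get $B(s,r)=(\lambda^2-\lambda)Q(v)\ne0$. So $Q$ has a zero on $s+\F r$.
\end{proof}

\begin{lemma}\label{lines}
Collinearity, coplanarity, and parallelism in the affine space $V$ are definable. So is the set $\Sigma(a,b)=a+\Sigma_{b-a}$ for nonadjacent $a$ and~$b$.
\end{lemma}
\begin{proof}
If $\Sigma_v\ne V$, then the graph on $\Sigma_v$ is $\VO^+_6(q)$ or $\VO^+_8(q)$. By Lemma~\ref{triple}, the convex closure of $\{0,v\}$ contains $\Sigma_v\setminus\F v$. Each vertex of $\F v$ has two nonadjacent neighbors in this set, so the closure equals~$\Sigma_v$. This proves the last statement.

Let $0\sim s$. Then $\{0,s\}^\perp=\{z:\spn{s,z}\subseteq S\}$, and we claim that $\{0,s\}^\pp=\F s$. The inclusion $\supseteq$ is clear, as is the equality when $S$ is the cone over an ovoid. In the other cases, any $c\in\{0,s\}^\pp$ lies with $s$ in some $\Sigma\in\Xi$. There $c$ is orthogonal to all singular vectors orthogonal to~$s$. These vectors span the tangent hyperplane at~$s$, so $c\in\F s$.

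Let $a$ and $b$ be nonadjacent. We claim that a third vertex $c$ lies on the line $ab$ if and only if
\[
c\in\Sigma(a,b)\setminus(a^\perp\cup b^\perp)\quad\text{and}\quad\{a,b,c\}^\perp=\varnothing.
\]
If $c$ is on the line and $z\in\{a,b,c\}^\perp$, then $\spn{a-z,b-z}$ contains three $1$-spaces of~$S$, whence $a-b\in S$, a contradiction. The converse follows from Lemma~\ref{triple}, unless $X=\VSz(q)$.

For an ovoid $O$, the graph $X$ is induced on the affine points of the Tits quadrangle $T_3(O)$, which has order $(q,q^2)$, see~\cite[3.1.2]{PT}. A triad of affine points has $q+1$ common neighbors there. The nonaffine ones are the affine hyperplanes that contain the triad and meet infinity in a tangent plane of~$O$. If the triad spans an affine plane, there are at most two of these, because a line lies in at most two tangent planes. So the triad has a common neighbor in~$X$, and the claim is proved.

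For noncollinear $a,b,c$, a vertex $x$ off the lines $ab$ and $ac$ lies in the plane $abc$ if and only if the line $xy$ meets $ac$ for some $y\ne a$ on~$ab$. The relation ``$xy$ meets $ac$'' is definable, and hence so is coplanarity. Finally, two lines are parallel if they are equal, or coplanar and disjoint.
\end{proof}

\begin{lemma}\label{suzuki}
If $X=\VSz(q)$, then $Y\cong X$.
\end{lemma}
\begin{proof}
Here $q=2^{2e+1}\ge8$. With $\sigma=2^{e+1}$, the cone $S$ consists of the multiples of $(0,0,0,1)$ and of the vectors $(1,s,t,st+s^{\sigma+2}+t^\sigma)$. Let $\Pi$ be the plane of the vectors $[\xi,\zeta]=(\xi,0,0,\zeta)$. It induces a lattice graph.

Let $\lambda$ generate $\F^\times$, and put $u=[1,1]$ and $v=[1+\lambda,0]$. By Lemma~\ref{lines}, the plane $\Pi$ and its two coordinate axes are definable over $(0,u,v)$. Projection parallel to $0u$ takes $[\xi,0]$ to $[0,\xi]$, and projection parallel to $uv$ takes $[0,\xi]$ to $[\lambda\xi,0]$. Starting from $v$ and applying (D) repeatedly, we see that each vertex on the axes is definable over $(0,u,v)$. So is every other vertex $[\xi,\zeta]$ of~$\Pi$, being the only nonzero common neighbor of $[\xi,0]$ and $[0,\zeta]$ in~$\Pi$.

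The neighbors in $\Pi$ of a vertex $(\xi,b,c,\zeta)\notin\Pi$ are
\[
[\,\xi+w,\ \zeta+bc\,w^{-1}+b^{\sigma+2}w^{-\sigma-1}+c^\sigma w^{1-\sigma}\,],\qquad w\in\F^\times.
\]
This set determines $\xi$ as the missing first coordinate, and then the second coordinate as a function of~$w$. The exponents $0,-1,-\sigma-1,1-\sigma$ are distinct modulo $q-1$. So $\zeta$, $b^{\sigma+2}$, and $c^\sigma$ are determined. Since $(2+\sigma)(2-\sigma)\equiv2\pmod{q-1}$, they determine $b$ and~$c$. Now apply Lemma~\ref{base} with $\Delta=\Pi$.
\end{proof}

\subsection{The affine space of $Y$}
\begin{lemma}\label{affine}
The vertex set of $Y$ can be identified with $V$ so that the counterpart of collinearity is the collinearity of~$V$. Under this identification, $Y$ is defined by a cone $S'\subseteq V$.
\end{lemma}
\begin{proof}
By transfer, the lines of $Y$ form a linear space with $q$ points on each line.

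Let $q\ge4$. The following statements about the plane $P(a,b,c)$ transfer. It has $q^2$ points, is symmetric in $a,b,c$, and contains the line $ab$. Moreover, $P(a,b,x)=P(a,b,c)$ for each $x\in P(a,b,c)$ off the line $ab$. Applying this exchange property twice, we see that a plane contains the line through any two of its points. So any three noncollinear points of $Y$ generate an affine plane of order~$q$. By Buekenhout's theorem~\cite{Bu1}, a linear space with this property and $q\ge4$ is an affine space. It has $|V|\ge q^4$ points, and hence is $\AG(\dim V,q)$.

Let $q=3$, so that $X=\VO^\pm_{2m}(3)$ with $m$ large. For a vertex $z$, join $a$ and $b$ if $a\sim b$ and the line $ab$ is disjoint from $z^\perp$. On such a line the function $Q(\cdot-z)$ is affine and has no zero, so it is constant. Conversely, suppose that $z=0$ and $Q(a)=Q(b)\ne0$. If $a$ and $b$ are linearly independent, then (E) gives $c\ne a,b$ with $Q(c)=Q(a)$ and $B(a,c)=B(b,c)=2Q(a)$, and $c$ is joined to both. If $b=-a$, we pass through a third vector of the same norm. Taking the transitive closure, we conclude that the relation $Q(a-z)=Q(b-z)$ is definable.

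Thus in both graphs the non-neighbors of each vertex $z$ are split into two classes. Let $f_z$ be the $\F_3$-valued function that is $0$ on $z^\perp$ and is $1$ and $-1$ on these classes; it is determined up to sign. Denote by $f_z(\ell)$ its sum over a line~$\ell$. By~(D), the relations $f_z(ab)=f_z(w)$ on $(z,a,b,w)$ and $f_z(ab)=f_z(ac)$ on $(z,a,b,c)$ are definable. They do not depend on the signs.

In $X$, the sum of $Q(\cdot-z)$ over the line $ab$ equals $2Q(a-b)$. So the following statements hold in $X$ and transfer to~$Y$:
\begin{itemize}
\item $f_z(ab)=0$ if and only if $a\sim b$;
\item for all $z$ and $z'$, we have $f_z(ab)=f_z(ac)$ if and only if $f_{z'}(ab)=f_{z'}(ac)$.
\end{itemize}
Choose the signs in $Y$ so that $f_z(\ell_0)=1$ for all $z$ and one fixed line $\ell_0$ that is not a clique. Since the complement of $Y$ is connected, $f_z(\ell)$ is then independent of $z$ for every line~$\ell$.

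Fix a vertex $o$. The map $a\mapsto(f_z(a)-f_o(a))_z$ takes each line of $Y$ to a triple with zero sum. It is also injective. Indeed, if $a$ and $b$ have the same image, then $f_z(a)-f_z(b)$ does not depend on~$z$. It vanishes at a common neighbor, so $a^\perp=b^\perp$ and $a=b$. Hence the image is an affine subspace over $\F_3$, and the lines of $Y$ are its lines.

In both cases, parallelism is expressed through collinearity by the formula in Lemma~\ref{lines}, so its counterpart is the parallelism of~$V$. It remains to transfer the statement that if $ab$ and $cd$ are parallel, then $a\sim b\Leftrightarrow c\sim d$.
\end{proof}

A nonempty set of points of a projective space is a \emph{nondegenerate quadratic set} if it contains every line that meets it in three points, and for each of its points~$s$ the lines through $s$ that do not meet it in exactly two points fill a hyperplane. By~\cite{Bu2}, such a set in $\PG(n,q)$, $n\ge3$, is a nonsingular quadric or an ovoid of $\PG(3,q)$. For odd $q$, every ovoid is an elliptic quadric by the Barlotti--Panella theorem, see~\cite[Chapter~16]{Hi}.

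\begin{lemma}\label{quadric}
Let $X$ be $\VO^\pm_{2m}(q)$, $A(5,q)$, or $\VD_{5,5}(q)$. If $X=\VO^-_4(q)$ with $q$ even, then $Y$ is a rank~$3$ graph. Otherwise $Y\cong X$.
\end{lemma}
\begin{proof}
We use the identification in Lemma~\ref{affine}, and spend one variable on the origin. Denote by $\Sigma'_v$ the counterpart of $\Sigma(0,v)$. By transfer, it is a subspace of the same dimension as in~$X$, and it contains the same number of vectors of the cone. Also, a $2$-space containing three $1$-spaces of $S'$ lies in~$S'$.

For $0\ne s\in S$, let $R_s$ be the union of the $2$-spaces through $s$ that do not contain exactly two $1$-spaces of~$S$. The relations $x\in R_s$ and ``the line $xy$ lies in $R_s$'' are definable over $(0,s)$. If $s\in\Sigma_v$, then $R_s\cap\Sigma_v$ is a hyperplane of~$\Sigma_v$. This statement transfers: it concerns the size of the intersection and its closure under lines, and involves only $0,v,s,x,y$. So $S'\cap\Sigma'_v$ is a nondegenerate quadratic set. Outside the exceptional case it is a quadric, whose type is determined by its size. This settles the remaining affine polar graphs.

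For $A(5,q)$ and $\VD_{5,5}(q)$, let $\Xi'=\{\Sigma'_v:v\notin S'\}$. The cone $S'$ spans $V$ because $Y$ is connected. Axiom (M1) transfers. So does (M2), in the form $\Sigma_w=\Sigma_v$ for $w\in\Sigma_v\setminus S$. The space $T_s$ is the closure under affine lines of the union of the sets $R_s\cap\Sigma_v$ with $s\in\Sigma_v$. So it is definable over $(0,s)$, its size transfers, and (M3) holds. Thus $Y\cong X$ by~\cite{SV}.

Finally, let $X=\VO_4^-(q)$ with $q$ even. For nonadjacent $a$ and $b$, put $v=b-a$ and
\[
g_{ab}(x)=x+\frac{B(x-a,v)}{Q(v)}\,v.
\]
If $x\in a^\perp$, then $g_{ab}(x)$ is the other vertex of $a^\perp$ on the line through $x$ parallel to $ab$, or $x$ itself if there is none. A vertex outside $a^\perp$ has $q(q-1)$ neighbors in~$a^\perp$. Two such vertices share at most $q+1$ of them, as is seen in the quadrangle $T_3(O)$. By Lemmas~\ref{lines} and~\ref{extend}, the family $g_{ab}$ is definable.

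The reflections $g_{0b}$ generate the orthogonal group, which is transitive on the singular and on the nonsingular $1$-spaces. So for every vertex $o$, the equivalence relation on the other vertices generated by ``$y=g_{ob}(x)$ for some $b$'' and ``$o,x,y$ are collinear'' has just two classes, the neighbors and the non-neighbors. This transfers. In $Y$, steps of the first kind are realized by automorphisms fixing~$o$ (Lemma~\ref{rank3}), and steps of the second kind by homotheties with center~$o$ (Lemma~\ref{affine}). Since the translations are also automorphisms, $Y$ is a rank~$3$ graph.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem~\ref{main}}
A graph and its complement have the same dimension, so we may assume that $X$ is listed in Theorem~\ref{list} and has sufficiently large order. The graphs in item~(1) are then determined by their parameters, see~\cite[Chapter~1]{BvM}. By Corollary~\ref{onedim} and Lemmas~\ref{grass}--\ref{gq}, \ref{no}, \ref{binary}, \ref{suzuki}, and~\ref{quadric}, we have $Y\cong X$ unless $X$ belongs to one of the five families below. The last column shows the limit of the ratio of the valency to the order.
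\[
\begin{array}{l|l|c}
\text{family}&\text{order}&\text{limit}\\ \hline
\NO^\pm_{2m}(2)&2^{m-1}(2^m\mp1)&1/2\\
\NO^\pm_n(3)&3^{m-1}(3^m\mp1)/2\ \text{ or }\ 3^m(3^m\pm1)/2&1/3\\
\NU_n(2)&2^{n-1}(2^n-(-1)^n)/3&1/4\\
\sQ(4,q),\ q\text{ odd}&(q+1)(q^2+1)&0\\
\VO^-_4(q),\ q\text{ even}&q^4&0
\end{array}
\]
In the second row, $n=2m$ or $n=2m+1$, respectively.

Let $X$ belong to one of these families. Then $Y$ is a rank~$3$ graph by Lemmas~\ref{q4}, \ref{fischer}, and~\ref{quadric}. If neither $Y$ nor its complement is in the table, then $Y$ has dimension at most~$4$ by what has been proved, and so $X\cong Y$.

Otherwise, we compare the orders and valencies. The last column separates the families, even up to complement, except for the last two. These have different orders, because $(q+1)(q^2+1)$ is not a power of~$2$ for odd $q>1$. Within a family, the order determines the graph. Finally, no large graph in the table has the same valency as its complement: in the first row the order is even, and in the other rows the limit is not~$1/2$. Hence $Y\cong X$.\qed

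\subsection{Proof of Theorem~\ref{sharp}}
The upper bound is contained in Lemma~\ref{gq}. In any generalized quadrangle of order $(q,q^2)$, three distinct points spanning $3$, $2$, $1$, or $0$ edges have, respectively, $q-2$, $0$, $1$, or $q+1$ common neighbors. By inclusion and exclusion, the number of vertices with prescribed adjacencies to a triple depends only on $q$ and the subgraph induced on the triple. So the initial coloring of the $3$-dim WL is already stable, and this algorithm does not distinguish the collinearity graphs of any two such quadrangles.

For the Suzuki--Tits ovoid~$O$, the quadrangle $T_3(O)$ is not isomorphic to $\sQ^-(5,q)$, see~\cite[3.2.4]{PT}. The lines of a quadrangle are the maximal cliques of its collinearity graph, so the two graphs are not isomorphic either.\qed

\subsection{Proof of Corollary~\ref{cor}}
Take $m$ to be the maximum of $4$ and the dimensions of the finitely many exceptions in Theorem~\ref{main}. The second statement holds because the $4$-dim WL runs in time $O(n^5\log n)$, see~\cite{CFI}, and the exceptions can be handled by exhaustive search.\qed

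\end{document}
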